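# Roberts' characterization beyond interval graphs, via the structure of $K_{1,t}$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roberts proved that an interval graph has a unit representation exactly when it is claw-free. Ardévol Martínez, Rizzi, Saffidine, Sikora and Vialette extended this to unit $d$-interval representations, still for interval graphs. We study the question for arbitrary graphs. Our main result is a structure theorem: the edges of every $K_{1,t}$-free graph can be covered by induced subgraphs of independence number at most $2t-2$, with each vertex in a number of them that depends only on $t$. We deduce that every graph with no induced $C_4$ and no induced $K_{1,t}$ is a unit $f(t)$-interval graph. More generally, the number of unit intervals that a graph needs per vertex is governed by its neighborhoods and its co-bipartite induced subgraphs. The latter cannot be ignored. For fixed $d\ge2$ and $t\ge 3$, the $K_{1,t}$-free $d$-interval graphs on $n$ vertices need $\Theta(d\log n/\log\log n)$ unit intervals per vertex in the worst case. For $d\geq 3$, no finite list of forbidden induced subgraphs characterizes the unit ones, even approximately.

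## 1 Introduction

An interval graph records which members of a family of real intervals meet. It is a *unit* interval graph if all the intervals can be given length one. Allowing $d$ intervals per vertex leads to *$d$-interval graphs* [18], which model, for example, jobs made of several segments [3]. Every graph $G$ is a unit $d$-interval graph for some $d$, and the least such $d$ is its *unit interval number* $u(G)$ [1].

In 1969, Roberts [15] showed that an interval graph is a unit interval graph if and only if it has no induced $K_{1,3}$. One direction carries over at once, since a unit $d$-interval graph has no induced $K_{1,2d+1}$. The other does not: Simon [16] found a $K_{1,5}$-free 2-interval graph that is not unit 2-interval. Ardévol Martínez, Rizzi, Saffidine, Sikora and Vialette [2] recovered the converse for interval graphs, by proving that every $K_{1,2d+1}$-free interval graph is unit $d$-interval. They also showed that this exact threshold fails if the intervals of a vertex must be disjoint.

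The construction in [2] cuts up the intervals of a given interval representation, so it does not apply to other graphs. This leaves two questions. For which graphs are large induced stars the only reason to need many unit intervals? And is Simon's example a small defect, which a few extra intervals or a few more forbidden subgraphs would repair?

To address the first question we need to know what $K_{1,t}$-free graphs look like. There are two obvious sources of them. One consists of the graphs of small independence number. The other consists of the line graphs of hypergraphs of small rank, that is, unions of cliques with each vertex in few of the cliques. We prove that, roughly, every $K_{1,t}$-free graph is a combination of the two (Theorem 5):

> Every $K_{1,t}$-free graph is a union of induced subgraphs of independence number at most $2t-2$, with each vertex in boundedly many of them.

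Conversely, every such union excludes some induced star. It follows that Roberts' characterization holds, up to the value of the threshold, for all graphs with no induced $C_4$ (Theorem 11). This includes all chordal graphs, and no interval representation is assumed. For arbitrary graphs, we reduce the problem to neighborhoods and co-bipartite induced subgraphs (Theorem 12).

The answer to the second question is negative. Claw-free 2-interval graphs have unbounded unit interval number, and we determine its order of growth in both $d$ and $n$ (Theorem 15). For $d\ge3$, forbidding finitely many further graphs does not help (Theorem 18).

For $t=3$, much finer structure theorems are due to Chudnovsky and Seymour [4] and to Faenza, Oriolo and Stauffer [8]. For larger $t$, the closest result we know is the theory of quasi-cliques of Hoffman [9] and of Kim, Koolen and Yang [11]. It requires in addition that no vertex has both many neighbors and many non-neighbors in a clique, a condition that already fails for unit interval graphs. As in that theory, we build our pieces around large cliques. Covers in which each vertex lies in few pieces were studied in general by Lozin, Mayhill and Zamaraev [14] and by Knauer and Ueckerdt [13]. Our lower bounds use such covers by difference graphs, which come from the study of the local dimension of posets [12, 5].

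Section 2 fixes notation and collects some elementary facts. Section 3 proves the structure theorem, and Section 4 applies it to unit representations. Section 5 treats $K_{1,t}$-free $d$-interval graphs. Section 6 lists open problems.

## 2 Preliminaries

Graphs are finite, simple and nonempty, and *$H$-free* means having no induced copy of $H$. Throughout, $t\ge3$. Two vertices *touch* if they are equal or adjacent, and $N[v]$ is the set of vertices touching $v$. A graph is *co-bipartite* if its vertex set is the union of two cliques. We write $s(G)$ for the least $s$ such that every $N[v]$ can be partitioned into at most $s$ cliques.

Families of sets or subgraphs may have repeated members. The *ply* of a family is the largest number of members containing a common vertex. A family of vertex sets *covers the edges* if the two ends of every edge lie in a common member.

**Observation 1.** *Let $G$ be $K_{1,t}$-free.*

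1. *Every vertex touches at most $t-1$ vertices of any independent set.*
2. *Any $R^{t-1}$ vertices of a closed neighborhood include a clique of size $R$.*

The first item is immediate. The second follows from the first and the Erdős–Szekeres bound $\binom{R+t-2}{t-1}\le R^{t-1}$ on Ramsey numbers [7].

**The two definitions of $d$-intervals.** A *$d$-interval* is a union of $d$ closed real intervals. It is *unit* if they all have length one, and *disjoint* if they are pairwise disjoint. The corresponding intersection graphs are named accordingly. By [2], disjointness matters for unit $d$-interval graphs, and we define $u(G)$ without it. Our results hold under either convention, because our lower bounds allow overlaps and our representations all come from the next observation.

**Observation 2.** *If the edges of $G$ are covered by a family of unit interval subgraphs, not necessarily induced, of ply at most $k\geq 1$, then $G$ is a disjoint unit $k$-interval graph.*

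*Proof.* Place representations of the subgraphs far apart on the line. Add isolated unit intervals until each vertex has $k$ intervals. ∎

A bipartite graph with sides $A,B$ is a *difference graph* if the neighborhoods of the vertices of $A$ are linearly ordered by inclusion. Equivalently, $B$ can be ordered so that these neighborhoods are initial segments. For disjoint $A,B\subseteq V(G)$, let $G[A,B]$ be the bipartite graph formed by the edges between $A$ and $B$.

**Observation 3.** *If $V(G)$ is partitioned into cliques $A,B$ and $G[A,B]$ is a difference graph, then $G$ is a unit interval graph. In particular, $C_4$-free co-bipartite graphs are unit interval graphs.*

*Proof.* Choose $\varphi\colon V(G)\to(0,1)$ so that $a\in A$ and $b\in B$ are adjacent exactly when $\varphi(b)\le\varphi(a)$. Represent $a$ by $[\varphi(a),\varphi(a)+1]$ and $b$ by $[\varphi(b)+1,\varphi(b)+2]$. For the last statement, two vertices of $A$ with incomparable neighborhoods in $B$ lie on an induced $C_4$. ∎

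The *local difference cover number* $\lambda(H)$ of a bipartite graph $H$ is the least ply of a family of difference subgraphs covering its edges [12].

**Lemma 4.** *Let $A,B$ be disjoint vertex sets of a graph $G$.*

1. *$s(G)\le 2u(G)$.*
2. *$\lambda(G[A,B])\le 3u(G)$.*
3. *If $A,B$ are cliques partitioning $V(G)$, then the edges of $G$ are covered by unit interval subgraphs with ply at most $\lambda(G[A,B])+1$.*

*Proof.* A unit interval that meets $[x,x+1]$ contains $x$ or $x+1$. This gives the first item.

For the second, say that $[x,x+1]$ has type $\lfloor x\rfloor$. Intervals whose types differ by at least two are disjoint. For $|i-j|\le1$, let $D_{ij}$ be formed by the edges $ab$, with $a\in A$ and $b\in B$, such that an interval of $a$ of type $i$ meets an interval of $b$ of type $j$. The graph $D_{ii}$ is complete bipartite. In $D_{i,i+1}$, the neighborhood of $a$ depends only on its rightmost interval of type $i$, and grows as this interval moves right. The case $j=i-1$ is symmetric. So the $D_{ij}$ are difference graphs covering $G[A,B]$, and each interval puts its vertex in at most three of them.

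For the third, complete both sides of each difference graph of an optimal cover into cliques, and apply Observation 3. Then add the cliques $A$ and $B$. ∎

## 3 The structure of $K_{1,t}$-free graphs

In this section we prove our main result. Let $k(t)=t^{2(t+1)(2t)^t}$.

**Theorem 5.** *The edges of every $K_{1,t}$-free graph can be covered by a family of vertex sets of ply at most $k(t)^2$, each of which is contained in the union of two closed neighborhoods. In particular, each set induces a graph of independence number at most $2t-2$. For fixed $t$, such a family can be computed in polynomial time.*

Conversely, if the edges of a graph are covered with ply $p$ by sets of independence number at most $a$, then the graph is $K_{1,pa+1}$-free. Theorem 5 is therefore a characterization, up to the values of the parameters. We derive it from the following statement.

**Proposition 6.** *Every $K_{1,t}$-free graph has a family $\mathcal F$ of vertex sets of ply at most $k(t)$ such that*

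1. *every member of $\mathcal F$ is contained in a closed neighborhood, and*
2. *every closed neighborhood is contained in the union of at most $k(t)$ members of $\mathcal F$.*

*For fixed $t$, such a family can be computed in polynomial time.*

We first explain the idea. The closed neighborhoods of a maximal independent set have ply at most $t-1$, but they need not satisfy the second condition. For instance, in a large clique with a pendant vertex attached to each of its vertices, the independent set may consist of the pendant vertices. So we look for large cliques that are spread over many of the current sets, and add a new set around each of them.

The difficulty is to control the ply. If a vertex lies in many new sets, we will find another spread clique, running across the chosen ones. Its vertices have one more independent neighbor each than we knew of before. This cannot happen $t$ times, so we treat the cliques with the most independent neighbors first.

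Fix a $K_{1,t}$-free graph $G$. A vertex set is *$\mathcal F$-scattered* if each member of $\mathcal F$ contains at most one of its vertices. An *$r$-spider* is a clique $M$ together with sets $L(x)\subseteq N[x]$ for $x\in M$, such that

- each $L(x)$ has exactly $r$ vertices, and
- the sets $L(x)$ are pairwise disjoint and their union is independent.

We call the vertices of $L(x)$ the *legs* of $x$. The *size* of the spider is $|M|$, and the spider is $\mathcal F$-scattered if $M$ is. A $0$-spider is just a clique. By Observation 1, there is no $t$-spider of positive size.

**Lemma 7.** *Let $0\le r<t$ and $R\ge t^2$. Let $\mathcal F$ be a family of ply at most $R$ that contains all singletons, and suppose that no $(r+1)$-spider of size $R$ is $\mathcal F$-scattered. Then $\mathcal F$ can be extended to a family $\mathcal F'$ of ply at most $R^{2t}$ such that no $r$-spider of size $R^{2t}$ is $\mathcal F'$-scattered. Each new member is contained in a union of $R^{2t}$ closed neighborhoods.*

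*Proof.* Put $\ell=R^{t-1}$ and $q=2\ell R$, so that $\ell q\le R^{2t}$. For a clique $M$, let
$$F(M)=\{y\in V(G): y\text{ touches at least }q\text{ vertices of }M\}.$$
We construct $\mathcal F'$ greedily.

- **Step 1.** Set $\mathcal F':=\mathcal F$.
- **Step 2.** While there is an $\mathcal F'$-scattered $r$-spider $(M,L)$ of size $R^{2t}$, add $F(M)$ to $\mathcal F'$.

Since $|M|\ge q$, we have $M\subseteq F(M)$. Thus no clique is chosen twice, and the procedure stops. Also $F(M)\subseteq\bigcup_{x\in M}N[x]$. It remains to bound the ply. We show that every vertex lies in fewer than $\ell$ new sets, which suffices because $R+\ell\le R^{2t}$.

Suppose that a vertex $y$ lies in $F(M_1),\dots,F(M_\ell)$, where the spiders $(M_i,L_i)$ are numbered in the order in which they were chosen. Each $M_i$ is $\mathcal F$-scattered and has at most one vertex in $F(M_j)$ for each $j<i$.

**Claim 8.** *There are vertices $z_i\in M_i$, for $1\le i\le\ell$, no two of which touch.*

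*Proof.* Choose $z_\ell,z_{\ell-1},\dots,z_1$ in this order. We require that $z_i$ lies in no $F(M_j)$ with $j<i$, and touches no $z_j$ with $j>i$.

The first requirement excludes at most $i-1$ vertices of $M_i$. For $j>i$, we have already ensured that $z_j\notin F(M_i)$, so $z_j$ touches fewer than $q$ vertices of $M_i$. In total, fewer than $\ell q\le|M_i|$ vertices are excluded, and $z_i$ exists. ◁

Let $Z=\{z_1,\dots,z_\ell\}$.

**Claim 9.** *There are vertices $x_i\in M_i\cap N[y]$, for $1\le i\le \ell$, such that for every $i$:*

1. *no vertex of $L_i(x_i)$ touches a vertex of $W_i=Z\cup\bigcup_{j<i}L_j(x_j)$;*
2. *no member of $\mathcal F$ contains both $x_i$ and some $x_j$ with $j<i$.*

*Proof.* Choose $x_1,\dots,x_\ell$ in this order. As $y\in F(M_i)$, there are at least $q$ candidates for $x_i$.

We have $|W_i|\le\ell(r+1)\le\ell t$. The legs of the spider $(M_i,L_i)$ form an independent set, so each vertex of $W_i$ touches at most $t-1$ of them. Each leg belongs to only one vertex of $M_i$. Hence the first condition excludes at most $\ell t(t-1)<\ell R$ candidates.

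Each earlier $x_j$ lies in at most $R$ members of $\mathcal F$, and each of these contains at most one vertex of $M_i$. Hence the second condition excludes fewer than $\ell R$ candidates. Since $q=2\ell R$, a candidate remains. ◁

Because $\mathcal F$ contains the singletons, the vertices $x_1,\dots,x_\ell$ are distinct, and they form an $\mathcal F$-scattered set. Put
$$L(x_i)=L_i(x_i)\cup\{z_i\}.$$
As $x_i$ and $z_i$ lie in the clique $M_i$, we have $L(x_i)\subseteq N[x_i]$. By the two claims, the sets $L(x_i)$ have size $r+1$, are pairwise disjoint, and have an independent union. Finally, the $R^{t-1}$ vertices $x_i$ lie in $N[y]$, so $R$ of them form a clique by Observation 1. This is an $\mathcal F$-scattered $(r+1)$-spider of size $R$, a contradiction. ∎

*Proof of Proposition 6.* Let $R_t=t^2$ and $R_r=R_{r+1}^{2t}$ for $r=t-1,\dots,0$, so that $k(t)=R_0^{t+1}$. Start with the family of singletons. No $t$-spider of size $R_t$ exists, so we may apply Lemma 7 for $r=t-1,\dots,0$ in turn, with $R=R_{r+1}$. We obtain a family $\mathcal F_0$ of ply at most $R_0$ for which no clique of size $R_0$ is scattered. Each member is contained in a union of at most $R_0$ closed neighborhoods.

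Fix a vertex $v$, and let $X$ be a maximal $\mathcal F_0$-scattered subset of $N[v]$. By Observation 1, $|X|<R_0^{t-1}$. By maximality, and because the singletons are members, every vertex of $N[v]$ lies in a member of $\mathcal F_0$ that meets $X$. So $N[v]$ is covered by at most $R_0^t$ members.

Now partition each member into at most $R_0$ sets, each contained in a closed neighborhood. The ply is unchanged, and $N[v]$ is covered by at most $R_0^{t+1}$ of the resulting sets.

For fixed $t$, the spiders involved have bounded size and can be found by exhaustive search. The bound on the ply limits the number of sets added to $R_0|V(G)|$. The construction therefore takes polynomial time. ∎

The next lemma turns a cover of the neighborhoods into a cover of the edges.

**Lemma 10.** *Let $\mathcal F$ be a family of ply at most $p$ such that every closed neighborhood is contained in the union of at most $c$ members. Then the edges are covered by a family of ply at most $pc$, each of whose sets is contained in the union of two members of $\mathcal F$.*

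*Proof.* For each vertex $v$, fix a list $\Lambda(v)$ of at most $c$ members covering $N[v]$. For each unordered pair of members $F,F'$, possibly equal, form the set
$$\{v\in F: F'\in\Lambda(v)\}\ \cup\ \{v\in F': F\in\Lambda(v)\}.$$
A vertex $v$ lies in this set only if one of $F,F'$ contains $v$ and the other is in $\Lambda(v)$. So the ply is at most $pc$. Given an edge $vw$, choose $F\in\Lambda(w)$ containing $v$ and $F'\in\Lambda(v)$ containing $w$. The set formed for $F,F'$ contains both $v$ and $w$. ∎

Theorem 5 follows from Proposition 6 and Lemma 10. The lists $\Lambda(v)$ are provided by the proof of the proposition, so this step also takes polynomial time.

## 4 Unit $d$-interval graphs

We now extend Roberts' characterization from interval graphs to all $C_4$-free graphs.

**Theorem 11.** *Every $C_4$-free and $K_{1,t}$-free graph is a disjoint unit $f(t)$-interval graph, where $f(t)=\binom t2k(t)^2$. For fixed $t$, a representation can be computed in polynomial time. Hence a class of $C_4$-free graphs has bounded unit interval number if and only if it excludes some star as an induced subgraph.*

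*Proof.* We first recall Wagon's argument [20] that $s(G)\le\binom t2$. Let $I$ be a maximum independent set of $G[N[v]]$, so that $|I|\le t-1$ and every vertex of $N[v]$ touches $I$. The common neighbors of two vertices of $I$ form a clique, as $G$ is $C_4$-free. For $x\in I$, the vertices of $N[v]$ that touch $x$ and no other vertex of $I$ also form a clique, as $I$ is maximum. These at most $\binom t2$ cliques cover $N[v]$.

Partition each member of the family of Proposition 6 into at most $\binom t2$ cliques. This gives a family of cliques of ply at most $k(t)$, and every closed neighborhood is covered by at most $\binom t2k(t)$ of them. By Lemma 10, the edges are covered with ply at most $f(t)$ by sets that induce co-bipartite graphs. These are unit interval graphs by Observation 3, and Observation 2 gives the representation. All steps take polynomial time for fixed $t$.

The last statement follows because unit $d$-interval graphs are $K_{1,2d+1}$-free. ∎

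Unlike for interval graphs, no linear function $f$ works here. Spencer [17] showed that there are graphs $H$ on $\Omega((t/\log t)^{3/2})$ vertices with no $C_4$ subgraph and no independent set of size $t$. Adding a universal vertex to $H$ gives a $C_4$-free and $K_{1,t}$-free graph. Since the cliques of $H$ have at most three vertices, its unit interval number is at least $|V(H)|/6$ by Lemma 4.

The same proof applies to arbitrary graphs if we pay for the co-bipartite pieces. Let $\beta(G)$ be the maximum of $\lambda(G[A,B])$ over all pairs of disjoint cliques $A,B$.

**Theorem 12.** *Every graph $G$ satisfies*
$$\max\left\{\frac{s(G)}2,\frac{\beta(G)}3\right\}\ \le\ u(G)\ \le\ s(G)\,k\big(s(G)+2\big)^2\,\big(\beta(G)+1\big).$$

*Proof.* The lower bound is Lemma 4. For the upper bound, let $s=s(G)$ and note that $G$ is $K_{1,s+2}$-free. Partition each member of the family of Proposition 6 into at most $s$ cliques and apply Lemma 10. The edges are then covered by co-bipartite induced subgraphs with ply at most $s\,k(s+2)^2$. Apply the third item of Lemma 4 to each of them, and conclude with Observation 2. ∎

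Kaiser [10] proved that a finite family of $d$-intervals with no $\nu+1$ pairwise disjoint members can be pierced by $(d^2-d+1)\nu$ points. The $d$-intervals through a point form a clique, so
$$s(G)\le d^2t\qquad\text{for every $K_{1,t}$-free $d$-interval graph }G. \tag{1}$$
Together with Lemma 4 and Theorem 12, this gives the following.

**Corollary 13.** *A class closed under induced subgraphs has bounded unit interval number if and only if $s$ is bounded on the class and its co-bipartite members have bounded unit interval number. For a class of $d$-interval graphs, the first condition just says that some induced star is excluded.*

When a $d$-interval representation is available, the bound of Theorem 11 becomes polynomial.

**Proposition 14.** *Every $C_4$-free and $K_{1,t}$-free $d$-interval graph is a disjoint unit $2dt^2$-interval graph.*

*Proof.* Among the inclusion-maximal intervals of the representation, choose a minimal subfamily $J_1,J_2,\dots$ with the same union, numbered from left to right. By minimality, $J_i$ and $J_{i+2}$ are disjoint. An interval meeting both $J_i$ and some $J_j$ with $j\ge i+4$ would properly contain $J_{i+2}$. So every interval of the representation meets at most four of the $J_i$.

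Let $X_i$ be the set of vertices with an interval meeting $J_i$. These sets cover the edges with ply at most $4d$, and each lies in a closed neighborhood. Partition $X_i$ into at most $\binom t2$ cliques. The unions of two of these cliques, possibly equal, induce unit interval graphs and cover the edges inside $X_i$. The total ply is at most $4d\binom t2\le 2dt^2$. ∎

## 5 $K_{1,t}$-free $d$-interval graphs

In this section we show that the co-bipartite condition of Corollary 13 is needed, even for 2-interval graphs. Let $U_{d,t}(n)$ be the largest unit interval number of a $K_{1,t}$-free $d$-interval graph on $n$ vertices.

**Theorem 15.** *For fixed $d\ge2$ and $t\ge3$, as $n\to\infty$,*
$$\left(\frac{d-1}{12}-o(1)\right)\frac{\log n}{\log\log n}\ \le\ U_{d,t}(n)\ \le\ \big(2d+o(1)\big)\frac{\log n}{\log\log n}.$$

The upper bound uses the familiar decomposition of ranges along a $b$-ary tree. The lower bound shows that such trees are themselves an obstruction. A *block of level $i$* is a set of integers of the form $\{jb^i,\dots,(j+1)b^i-1\}$.

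**Lemma 16.** *Let $G$ be a $d$-interval graph on $n$ vertices. If $b\ge2$ and $h\ge1$ are integers with $b^h\ge dn$, then $G$ is a disjoint unit $d(b\,s(G)+2h)$-interval graph.*

*Proof.* Number the distinct left endpoints of a representation $0,1,2,\dots$ from left to right. The *trace* of an interval is the set of left endpoints it contains, which is a nonempty range of integers. Two intervals meet exactly when the left endpoint of one is in the trace of the other.

Given a trace, take the least $i\ge1$ such that it lies in a single block of level $i$, and cut it along the blocks of level $i-1$. This splits it into at most $b$ nonempty *pieces*. Each piece is an initial or a final segment of a block of level less than $h$. Label it with this block and with the word "initial" or "final", choosing either word if both apply.

Fix a label $\pi$ that occurs. The pieces with label $\pi$ are nested, so the vertices owning one form a clique $A_\pi$. Let $W_\pi$ be the set of vertices outside $A_\pi$ with a left endpoint in the longest such piece. The owner of that piece is adjacent to all of $W_\pi$. So we can partition $W_\pi$ into at most $s(G)$ cliques, using one empty clique if $W_\pi$ is empty.

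For each of these cliques $K$, form a graph on $A_\pi\cup K$ in which $A_\pi$ and $K$ are cliques. Join $v\in A_\pi$ to $w\in K$ when a piece of $v$ with label $\pi$ contains a left endpoint of $w$. This is a subgraph of $G$, and it is a unit interval graph by Observation 3.

These subgraphs cover every edge. Indeed, we can name its ends $v,w$ so that a left endpoint of $w$ lies in a piece of $v$, say with label $\pi$, and then $w\in A_\pi\cup W_\pi$. A vertex lies in $A_\pi$ for at most $db$ labels, each of which puts it in at most $s(G)$ subgraphs. It lies in $W_\pi$ for at most $2dh$ labels, each of which puts it in one subgraph. Observation 2 completes the proof. ∎

**Lemma 17.** *For all $c\ge1$ and $h\ge2$, there is a co-bipartite $(c+1)$-interval graph $G$ with at most $2(2ch)^{2h}$ vertices and $u(G)\ge ch/6$.*

*Proof.* Let $b$ be a power of two with $ch\le b<2ch$, and let $q=b^h$. Let $B$ be the set of points of the affine plane of order $q$, and choose $c$ classes of parallel lines. Number the points of each chosen line $0,\dots,q-1$. Let $A$ be the set of all blocks of levels $1,\dots,h$ on all these lines. In $G$, both $A$ and $B$ are cliques, and a block is adjacent to the points it contains. Since $|A|\le cq^2/(b-1)\le q^2$, the graph has at most $2q^2$ vertices.

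To represent $G$, reserve a part of the real line for each parallel class. In it, list the points as disjoint intervals, line by line and in the chosen order. Give each block of this class one interval spanning its points. Finally, give all vertices of $A$ one common new interval, and all vertices of $B$ another. Each vertex has at most $c+1$ intervals.

By Lemma 4, it suffices to show that $\lambda(G[A,B])\ge ch/2$. Suppose that $G[A,B]$ is covered with ply $p<ch/2$ by difference graphs, which we may assume have no isolated vertices. For each such graph $D$ and each point $z$ of $D$, *mark* one edge $az$ of $D$ for which the block $a$ is as small as possible. At most $pq^2$ edges are marked.

Fix $D$ and a block $a$ of $D$. The neighborhoods of the blocks in $D$ are nested and nonempty, so some point $z_D$ lies in every block of $D$. Let $a^*$ be the sub-block of $a$ of size $|a|/b$ that contains $z_D$. Suppose that an edge $az$ of $D$ is not marked in $D$. Then $D$ has an edge $a'z$ with $a'\ne a$ and $|a'|\le|a|$, and both $z$ and $z_D$ lie in $a\cap a'$.

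- If $a$ and $a'$ are on different lines, then $z=z_D$.
- If they are on the same line, then $a'$ is a proper sub-block of $a$ containing $z_D$, so $a'\subseteq a^*$.

In both cases $z\in a^*$. Hence at most $|a|/b$ edges of $D$ at $a$ are unmarked.

As $a$ lies in at most $p<b/2$ graphs of the cover, more than $|a|/2$ of its edges are marked. Summing over $a$ gives
$$pq^2>\tfrac12\sum_{a\in A}|a|=\tfrac12\,chq^2,$$
a contradiction. ∎

*Proof of Theorem 15.* For the upper bound, apply (1) and Lemma 16 with $b=\lceil\log n/(\log\log n)^2\rceil$ and $h=\lceil\log_b(dn)\rceil$. Then $h=(1+o(1))\log n/\log\log n$ and $b\,s(G)=o(h)$.

For the lower bound, apply Lemma 17 with $c=d-1$ and the largest $h$ such that $2(2ch)^{2h}\le n$. Then $h=(\frac12-o(1))\log n/\log\log n$. Co-bipartite graphs are claw-free, and we add isolated vertices to reach $n$ vertices. ∎

Co-bipartite graphs have no induced cycle of length at least five. So Lemma 17 also shows that $C_4$ cannot be replaced by any longer cycle in Theorem 11.

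One might still hope to repair Roberts' characterization by forbidding a few more graphs. We finish by ruling this out for $d\ge3$.

**Theorem 18.** *For all integers $g\geq 3$ and $m\geq 1$, there is a co-bipartite 3-interval graph $G$ with $u(G)>m$ in which every induced subgraph on at most $g$ vertices is a disjoint unit 3-interval graph.*

Consequently, if $d\ge3$ and $\mathcal X$ is any finite set of graphs that are not unit $d$-interval, then the $\mathcal X$-free $d$-interval graphs have unbounded unit interval number.

*Proof.* For a graph $H$ on $[n]=\{1,\dots,n\}$, let $G_H$ consist of two cliques $A=E(H)$ and $B=[n]$, where $e\in A$ is adjacent to $i\in B$ exactly when $i\notin e$. For complete $H$, the local difference cover number of $G_H[A,B]$ is known to be unbounded [5]. We make this example sparse using the deletion method of Erdős [6].

The graph $G_H$ is a 3-interval graph. Represent $i\in B$ by $[i-\frac14,i+\frac14]$ and $[-2,-1]$. Represent $\{i,j\}\in A$, with $i<j$, by $[0,i-\frac13]$, $[i+\frac13,j-\frac13]$ and $[j+\frac13,n+1]$.

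Suppose that $H$ has no cycle of length at most $g$, and take at most $g$ vertices of $G_H$. Order them by $i<e$ when $i\in e$. The cover graph of this poset is a forest. By a theorem of Trotter and Moore [19], such a poset is the intersection of three linear orders. For each of the three orders, join $e$ to $i$ when $e$ precedes $i$, and make both sides cliques. By Observation 3, this gives three unit interval graphs, and their union is the chosen induced subgraph. So that subgraph is a disjoint unit 3-interval graph.

It remains to find such an $H$ with $\lambda(G_H[A,B])>p$, where $p=3m$. Call a *scheme* a list of nonempty sequences of distinct elements of $[n]$, with each element in at most $p$ sequences. A pair $e\subseteq[n]$ is *realized* by the scheme if $[n]\setminus e$ is a union of at most $p$ initial segments of its sequences.

A cover of $G_H[A,B]$ of ply at most $p$ gives a scheme that realizes every edge of $H$: order the $B$-side of each difference graph so that the neighborhoods are initial segments. A scheme has at most $pn$ sequences and is determined by the positions of each element. So there are at most $(pn^2+1)^{pn}=e^{O(n\log n)}$ schemes.

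**Claim 19.** *There is an integer $\ell$, depending only on $p$, such that for every scheme, any $\ell$ elements of $[n]$ include a pair that is not realized.*

*Proof.* Suppose that all pairs in a set $X$ are realized. For each pair, fix at most $p$ segments realizing it, and number them. For each element, number the at most $p$ sequences containing it. Given $x<y<z$ in $X$, choose one of the segments of $\{x,z\}$ that contains $y$. Color the triple by the number of this segment and by the number that $y$ gives to its sequence.

There are $p^2$ colors. If $X$ is large, Ramsey's theorem gives $x_1<x_2<x_3<x_4$ whose four triples have the same color. The triples $x_1x_2x_4$ and $x_1x_3x_4$ then use the same segment, and hence the same sequence $S$. The triples $x_1x_2x_3$ and $x_2x_3x_4$ each share their middle element with one of these two, so they also use $S$.

Thus $S$ has an initial segment containing $x_2$ but not $x_3$, and another containing $x_3$ but not $x_2$. This is impossible. ◁

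By double counting, for $n\ge\ell$ every scheme fails to realize at least $\binom n2/\binom\ell2$ pairs. Take a random graph on $[n]$ with edge probability $n^{-1+1/(2g)}$. By Chernoff's bound, a fixed scheme fails on more than $n$ of its edges, except with probability $\exp(-\Omega(n^{1+1/(2g)}))$. With probability tending to one, this holds for all schemes at once.

The expected number of cycles of length at most $g$ is at most $g\sqrt n$. So for large $n$ there is an outcome with the above property and at most $n$ such cycles. Delete one edge from each of them to obtain $H$. No scheme realizes all edges of $H$, so $\lambda(G_H[A,B])>3m$. By Lemma 4, $u(G_H)>m$. ∎

## 6 Concluding remarks

Every $K_{1,t}$-free graph is a union, with bounded ply, of graphs of bounded independence number. For unit representations, this locates the limit of Roberts' characterization. Up to the value of the threshold, it holds for all $C_4$-free graphs, and within a hereditary class of $d$-interval graphs it can fail only because of the co-bipartite members.

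The function $k(t)$ is very large, and we do not know whether a polynomial suffices in Theorem 5. Nor do we know the order of growth of the best function in Theorem 11. It is superlinear for $C_4$-free graphs, but may be linear for chordal graphs. Finally, Theorem 18 leaves open whether finitely many forbidden induced subgraphs can give an approximate characterization of unit 2-interval graphs among 2-interval graphs. By Corollary 13, this is a question about co-bipartite graphs.
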